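\documentclass{article}
\usepackage{theorem,amssymb,amsmath}
\theorembodyfont{\slshape}
\newtheorem{ours}{Theorem}
\renewcommand{\theours}{\Alph{ours}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newenvironment{proof}[1][Proof]
  {\begin{trivlist}\item[\hskip\labelsep{\bf #1.}]}
  {\hspace*{\fill}$\square$\end{trivlist}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\title{The Smallest Integer Grid for the Erd\H{o}s-Szekeres Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1961, Erd\H{o}s and Szekeres constructed $n=2^{t-2}$ points in general position with no convex $t$-gon. In 2016, Duque, Fabila-Monroy and Hidalgo-Toscano realized this construction in an integer grid of size $O(n^2\log^3 n)$. We prove that the smallest grid in which it can be realized has size $\Theta(n^{\log_2(2+\sqrt3)}(\log n)^{1/4})$; the exponent is $1.8999\dots$. We then give a different set of $n=2^{t-2}$ points with no convex $t$-gon in a grid of size $O(n^{1.772})$. Finally, for every $\gamma>1$, we find $n$ points in general position in a grid of size $n^\gamma$ whose convex polygons have $O(\log n)$ vertices.
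\end{abstract}

\section{Introduction}

A planar point set is in \emph{general position} if every line contains at most two of its points. A \emph{convex $k$-gon} of the set is a convex polygon whose $k$ vertices belong to it. Erd\H{o}s and Szekeres~\cite{es35} showed that $n$ points in general position always span a convex polygon with $\Omega(\log n)$ vertices. They later showed that this order of growth is correct~\cite{es61} (see also~\cite{kal}).

\begin{theorem}\textbf{(Erd\H{o}s and Szekeres 1961)}
For every $t\ge3$ there is a set $S_t$ of $2^{t-2}$ points in general position with no convex $t$-gon.
\end{theorem}

A \emph{realization} of $S_t$ is a point set with the same order type, that is, one in bijection with $S_t$ so that the orientations of all triples agree. A set lies in an \emph{integer grid of size $N$} if it has a translate in $\mathbb Z^2\cap[0,N]^2$. It was once suspected that $S_t$ needs huge coordinates~\cite{bmp}. This was refuted by the following result~\cite{dfh}, which to our knowledge is the best bound so far, both for $S_t$ and for arbitrary sets of $2^{t-2}$ points in general position with no convex $t$-gon.

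\begin{theorem}\textbf{(Duque, Fabila-Monroy and Hidalgo-Toscano 2016)}
With $n=2^{t-2}$, the set $S_t$ has a realization in an integer grid of size $O(n^2\log^3n)$.
\end{theorem}

The same authors conjectured that a grid of size $n^\gamma$ is too small for some $\gamma\in(1,2)$. In describing their implementation~\cite[Section~3]{dfh} they also arrived at the exponent $\log_2(2+\sqrt3)$ as a likely upper bound, but did not prove it. Our main result determines the optimal size up to a constant factor. In particular it proves their conjecture.

\begin{ours}\label{thm:A}
With $n=2^{t-2}$, the smallest integer grid that contains a realization of $S_t$ has size
\[\Theta\left(n^{\log_2(2+\sqrt3)}(\log n)^{1/4}\right).\]
\end{ours}

Minimum grid sizes have previously been studied for the Double Circle~\cite{bereg} and for the Horton set~\cite{barba}. As in~\cite{barba}, our lower bound compares each set in a recursive decomposition with its parts.

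The lower bound concerns the order type of $S_t$. It is natural to ask whether it extends to all sets with the same number of points and no convex $t$-gon. It does not.

\begin{ours}\label{thm:B}
For every $t\ge3$ there is a set of $n=2^{t-2}$ points in general position, with no convex $t$-gon, in an integer grid of size $O(n^{\log_2(2+\sqrt2)}\log^2n)=O(n^{1.772})$.
\end{ours}

If the polygons may be larger by a constant factor, the exponent can be brought arbitrarily close to $1$. No smaller exponent is possible, since each row of the grid holds at most two points.

\begin{ours}\label{thm:C}
For every $\gamma>1$ there is a constant $C_\gamma$ such that, for all large $n$, some set of $n$ points in general position in $\mathbb Z^2\cap[1,n^\gamma]^2$ has no convex polygon with more than $C_\gamma\log n$ vertices.
\end{ours}

This settles a problem of Welzl and a problem of~\cite{dfh} for all $\gamma>1$; see Section~\ref{sec:restricted}.

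We also recall how close these sets are to being extremal. Erd\H{o}s and Szekeres conjectured that any $2^{t-2}+1$ points in general position span a convex $t$-gon. Suk~\cite{suk} proved that $2^{t+o(t)}$ points suffice. The error term was reduced by Holmsen, Mojarrad, Pach and Tardos~\cite{hmpt}, and recently to $O(t^{1/3})$ by Hu, Shao and Shen~\cite{hss}. Baek and Balko~\cite{bb} found further sets of $2^{t-2}$ points with no convex $t$-gon; we have not determined whether their family includes the sets of Theorem~\ref{thm:B}.

Section~\ref{sec:cons} describes $S_t$ and proves Theorem~\ref{thm:A}. Section~\ref{sec:other} proves Theorem~\ref{thm:B}. Section~\ref{sec:restricted} proves Theorem~\ref{thm:C} and states what remains open. Throughout, $\log$ is the natural logarithm, $c$ and $C$ are positive constants that may change from line to line, and
\[r:=t-2,\qquad \alpha:=2+\sqrt3.\]

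\section{The Erd\H{o}s-Szekeres Construction}\label{sec:cons}

\subsection{Blocks}

We say that $R$ is \emph{high above} $L$ if $R$ lies above all lines spanned by $L$, and $L$ lies below all lines spanned by $R$. For $i,j\ge0$, an \emph{$(i,j)$-set} is a set with distinct $x$-coordinates, defined recursively.
\begin{itemize}
\item If $i=0$ or $j=0$, it is a single point.
\item Otherwise it is $L\cup R$, where $L$ is an $(i-1,j)$-set, $R$ is an $(i,j-1)$-set, and $R$ is to the right of $L$ and high above it.
\end{itemize}
This is the set $S_{i+2,j+2}$ of~\cite{dfh}. Being an $(i,j)$-set depends only on the left-to-right order of the points and on the orientations of the triples. A rotation by $\pi$ turns an $(i,j)$-set into a $(j,i)$-set and exchanges its two parts. The words ``by symmetry'' refer to this rotation.

The set $S_t$ is the union of \emph{blocks} $B_0,\dots,B_r$, where $B_h$ is an $(r-h,h)$-set. Its order type is completed by two rules.
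\begin{itemize}
\item[(E1)] If $p$ precedes $q$ in $B_h$, then all earlier blocks are on the left of the directed line $pq$, and all later blocks are on its right.
\item[(E2)] If $g<h<k$, then every triple in $B_g\times B_h\times B_k$ is a right turn.
\end{itemize}

Call a set \emph{increasing} if both coordinates increase strictly along it. The next lemma puts blocks of different sizes together.

\begin{lemma}\label{lem:assemble}
Let $w_0,\dots,w_r$ be positive integers with sum $W$, and let $X_h\subset\mathbb Z^2\cap[0,w_h^2]^2$ be nonempty increasing sets. They have translates $B_0,\dots,B_r$, appearing from left to right in an integer grid of size $61W^2$, such that lines joining different $B_h$ have negative slope, and (E1) and (E2) hold.
\end{lemma}
\begin{proof}
Put $u_h:=2(w_0+\dots+w_{h-1})+w_h\in(0,2W)$, and translate $X_h$ by $10(Wu_h,-Wu_h-u_h^2)$. The grid size is as claimed. For $g<h$ let $d:=u_h-u_g\ge w_g+w_h$ and $\kappa:=1+(u_g+u_h)/W\in[1+d/W,5]$. A vector from $B_g$ to $B_h$ has the form
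\[10Wd\,(1+\varepsilon_1,-\kappa+\varepsilon_2),\qquad |\varepsilon_1|,|\varepsilon_2|\le \frac{d}{10W}\le\frac15.\]
So it points to the right, and its slope is within $3d/(4W)$ of $-\kappa$. This slope is negative, while slopes inside a block are positive, and (E1) follows. For $g<h<k$, a slope from $B_g$ to $B_h$ exceeds a slope from $B_h$ to $B_k$ by at least $(u_k-u_g)/(4W)$. This gives (E2).
\end{proof}

We fix some notation for a set $X=L\cup R$ in which $L$ is to the left of $R$ and both parts have at least two points. Let $p_1,p_2$ be the first and last points of $L$, and $p_3,p_4$ those of $R$. The \emph{chord} of $X$ is the segment $p_1p_4$, and its \emph{bridge} is the line $p_2p_3$. Suppose that $p_2$ is below the chord and $p_3$ is above it, as happens when $R$ is high above $L$. Define $\ell,\beta,\lambda,\delta$ as follows.
\begin{itemize}
\item The horizontal widths of $X$ and $L$ are $\ell$ and $\beta\ell$.
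\item The bridge crosses the chord at horizontal distance $\lambda\ell$ from $p_1$; thus $0<\beta<\lambda<1$.
\item The slope of the bridge exceeds that of the chord by $\delta>0$.
\end{itemize}
The triangle $p_1p_2p_4$ has area $(\lambda-\beta)\ell^2\delta/2$. Suppose that $L$ is split in the same way, with parameters $\lambda'$ and $\delta'$. Measuring heights from the line $p_1p_2$, we find that the signed height of $p_4$ above the bridge of $L$ is
\begin{equation}\label{eq:height}
\left(\frac{\lambda-\beta}{\beta}\,\delta-(1-\lambda'\beta)\,\delta'\right)\ell .
\end{equation}
Both bounds in Theorem~\ref{thm:A} come from the requirement that this be positive.

\subsection{A Recurrence for the Size of a Block}

For $x,y\in(0,1)$ let $\sigma(x):=\sqrt{1-x^2}$ and
\[\rho(x,y):=\frac{1+\sqrt{1-xy}}{x},\qquad
\bar\rho(x,y):=\left(\frac{1+\sigma(y)}{1-\sigma(x)}\right)^{1/2}.\]
We will see that $\rho(\lambda,\lambda')$ is the factor by which $X$ must be larger than $L$; note that $\rho(\frac12,\frac12)=\alpha$. We have $\sqrt{1-xy}\ge(\sigma(x)+\sigma(y))/2$ by concavity, and $\bar\rho^2=(1+\sigma(x))(1+\sigma(y))/x^2$. The inequality of arithmetic and geometric means therefore gives $\rho\ge\bar\rho$, with equality for $x=y$. Both functions are smooth, so on compact sets
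\begin{equation}\label{eq:close}
0\le\log\rho(x,y)-\log\bar\rho(x,y)=O((x-y)^2).
\end{equation}

We now solve the resulting recurrence approximately, once from above and once from below. Let
\[H(P):=\arcosh(1+\cosh P).\]
This function is smooth and even, $H(P)>|P|$, and
\begin{equation}\label{eq:H}
H(P)=\log\alpha+\frac{P^2}{2\sqrt3}+O(P^4),\qquad \sech(H(P)+P)+\sech(H(P)-P)=1.
\end{equation}
To check the identity, write its left side as $2\cosh H\cosh P/(\cosh^2H+\cosh^2P-1)$ and use $\cosh H-\cosh P=1$. Fix a constant $M\ge0$, and for $\xi\in[-1,1]$ put
\begin{align*}
I(\xi)&:=\log\alpha-\tfrac{\sqrt3}{2}\xi^2-M\xi^4,\\
\Lambda(\xi)&:=\sech\big(H(I'(\xi))+I'(\xi)\big),\\
E(\xi)&:=I(\xi)-\xi I'(\xi)-H(I'(\xi)).
\end{align*}
For a pair $(i,j)\ne(0,0)$ of non-negative integers we always write $s:=i+j$ and $\xi:=(i-j)/s$. Let
\[U_{i,j}:=sI(\xi)-\tfrac34\log s,\qquad \lambda_{i,j}:=\Lambda(\xi).\]
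Then $U_{j,i}=U_{i,j}$, and $\lambda_{j,i}=1-\lambda_{i,j}$ by (\ref{eq:H}). Also $c\le\lambda_{i,j}\le1-c$. Constants may depend on $M$.

\begin{lemma}\label{lem:taylor}
For $i,j\ge1$,
\[U_{i,j}-U_{i-1,j}=\log\rho(\lambda_{i,j},\lambda_{i-1,j})+E(\xi)+O(|\xi|/s+s^{-2}).\]
The same holds with $\bar\rho$ in place of $\rho$.
\end{lemma}
\begin{proof}
Let $P:=I'(\xi)$. As a function of a real variable $i$, the term $sI(\xi)$ has first derivative $I+(1-\xi)I'=E+H(P)+P$, second derivative $(1-\xi)^2I''/s$, and third derivative $O(s^{-2})$. Since $I''(0)=-\sqrt3$,
\[U_{i,j}-U_{i-1,j}=E(\xi)+H(P)+P+\left(\frac{\sqrt3}{2}-\frac34\right)\frac1s+O(|\xi|/s+s^{-2}).\]
On the other hand, $\rho(\sech u,\sech u)=e^u$ for $u>0$, so $\log\rho(\lambda_{i,j},\lambda_{i,j})=H(P)+P$. Passing from $(i,j)$ to $(i-1,j)$ changes $\xi$ by $-(1-\xi)/(s-1)$. Direct differentiation gives
\[\Lambda(0)=\tfrac12,\qquad \Lambda'(0)=\tfrac34,\qquad (\partial_y\log\rho)(\tfrac12,\tfrac12)=1-\tfrac{2}{\sqrt3}.\]
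Hence
\[\log\rho(\lambda_{i,j},\lambda_{i-1,j})=H(P)+P+\left(\frac{2}{\sqrt3}-1\right)\frac{3}{4s}+O(|\xi|/s+s^{-2}).\]
The two terms of order $1/s$ are equal. The claim for $\bar\rho$ follows from (\ref{eq:close}).
\end{proof}

\begin{lemma}\label{lem:sign}
If $M=0$ then $E(\xi)\ge c\xi^4$ on $[-1,1]$. If $M$ is large enough then $E(\xi)\le-\xi^4$ on $[-1,1]$.
\end{lemma}
\begin{proof}
We have
\[H'(P)^2=\frac{\sinh^2P}{\cosh P\,(2+\cosh P)}.\]
Comparing Taylor coefficients shows that $3\sinh P\le P(2+\cosh P)$ for $P\ge0$. So $3H'(P)^2\le P\tanh P$, and $H'(P)\le P/\sqrt3-cP^3$ on $[0,\sqrt3]$. If $M=0$ and $P=\sqrt3|\xi|$, then $E(\xi)=\log\alpha+P^2/(2\sqrt3)-H(P)$. Integrating gives the first claim.

For the second claim it suffices to find $M_0$ such that, for $|\xi|\le1$,
\begin{equation}\label{eq:legendre}
\inf_P\,(H(P)+\xi P)\ge\log\alpha-\tfrac{\sqrt3}{2}\xi^2-M_0\xi^4,
\end{equation}
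for then $E(\xi)\le(M_0-M)\xi^4$. The function $H$ is convex, because $H'^2=(u^2-1)/(u^2+2u)$ increases with $u=\cosh P$. So for small $|\xi|$ the infimum is attained at some $P=O(|\xi|)$, and (\ref{eq:legendre}) follows from (\ref{eq:H}). For the remaining $\xi$ the infimum is non-negative, since $H(P)>|P|$, and we enlarge $M_0$.
\end{proof}

\begin{prop}\label{prop:barriers}
\begin{itemize}
\item[(a)] Let $M=0$. There are integers $\ell_{i,j}=\ell_{j,i}$ with
\[(s+1)^2\le\ell_{i,j}\le C\alpha^ss^{-3/4}e^{-(i-j)^2/(2s)},\]
such that $\ell_{i,j}\ge\exp(s^{-4/3})\,\rho(\lambda_{i,j},\lambda_{i-1,j})\,\ell_{i-1,j}$ for $i,j\ge1$.
\item[(b)] Let $M$ be a large constant. There are positive numbers $\psi_{i,j}=\psi_{j,i}$ such that $\psi_{i,j}\le\frac12$ if $\min(i,j)=2$, such that $\psi_{i,j}\ge c\alpha^{2s}s^{-3/2}$ if $|i-j|\le2\sqrt s$, and such that $\psi_{i,j}\le\bar\rho(\lambda_{i,j},\lambda_{i-1,j})^2\,\psi_{i-1,j}$ for $i,j\ge1$.
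\end{itemize}
\end{prop}
\begin{proof}
By Young's inequality, $|\xi|/s\le\varepsilon\xi^4+C_\varepsilon s^{-4/3}$ for every $\varepsilon>0$. So Lemmas~\ref{lem:taylor} and~\ref{lem:sign} show that $U_{i,j}-U_{i-1,j}$ is at least $\log\rho-Cs^{-4/3}$ in case (a), and at most $\log\bar\rho+Cs^{-4/3}$ in case (b). Note that $(s-1)^{-1/3}-s^{-1/3}\ge s^{-4/3}/3$. We choose a large constant $K$, and then a large constant $K'$.

For (a), let $\ell^*_{i,j}:=\exp(U_{i,j}-Ks^{-1/3}+K')$. The choice of $K$ gives $\log(\ell^*_{i,j}/\ell^*_{i-1,j})\ge\log\rho+2s^{-4/3}$. Since $I\ge\log\alpha-\sqrt3/2>0$, the choice of $K'$ gives $\ell^*_{i,j}\ge(s+1)^2$. Let $\ell_{i,j}:=\lceil\ell^*_{i,j}\rceil$. Rounding increases $\log\ell^*_{i-1,j}$ by at most $s^{-2}\le s^{-4/3}$, and (a) follows.

For (b), let $\psi_{i,j}:=\exp(2U_{i,j}+2Ks^{-1/3}-K')$. The choice of $K$ gives the last inequality. We may assume that $I(\pm1)<0$. Then $U_{i,j}$ is bounded above on $\min(i,j)=2$, and the choice of $K'$ gives the first inequality. The second holds because $sI(\xi)=s\log\alpha-O(1)$ for $|i-j|\le2\sqrt s$.
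\end{proof}

\subsection{A Realization with Small Integer Coordinates}

We first reduce the relation ``high above'' to a few conditions for each split. The argument adapts that of~\cite[Section~2.2]{dfh} to parts that are not translates of each other. The bridge of a two-point set is the line through its points.

\begin{lemma}\label{lem:local}
Split a set with distinct $x$-coordinates recursively into left and right parts, until only two-point sets remain. Suppose that for every split $X=L\cup R$:
\begin{itemize}
\item[(i)] $p_2$ is below the chord and $p_3$ is above it;
\item[(ii)] the bridge of $L$ passes below $p_4$, and the bridge of $R$ passes above $p_1$.
\end{itemize}
Then in every split $R$ is high above $L$, and no line spanned by $X$ has larger slope than the bridge of $X$.
\end{lemma}
\begin{proof}
We use induction, with an extra claim: every line spanned by $X$ is on or below the bridge to the right of $X$, and on or above it to the left of $X$. Everything is trivial for two points.

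Let $X=L\cup R$. By (ii) and the extra claim for $L$, every line spanned by $L$ passes below $p_4$. Taking lines through $p_1$, we see that $L$ is on or below the chord. By symmetry $R$ is on or above it. A line spanned by $L$ is thus on or below the chord at its points in $L$, and strictly below it at $p_4$. So it passes below $R$. By symmetry, $R$ is high above $L$.

Let $b$ be the bridge of $X$. By (i), $p_1$ is above $b$ and $p_4$ is below $b$. The bridge of $L$ meets the segment $p_1p_2$, which is on or above $b$, and it passes below $p_4$. Hence its slope is smaller than that of $b$, and likewise for $R$. By induction, the slope between consecutive points of $X$ is at most that of $b$, and so the same holds for all pairs. In particular $R$ is on or below $b$. A line spanned by $X$ either contains a point of $R$ or passes below $p_4$. In both cases it stays on or below $b$ to the right of $X$. The other half of the extra claim follows by symmetry.
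\end{proof}

\begin{prop}\label{prop:block}
There is an increasing $(i,j)$-set in an integer grid of size $O(\ell_{i,j})$.
\end{prop}
\begin{proof}
Assume that $i,j\ge1$, and use Proposition~\ref{prop:barriers}(a). We assign a segment to each node of the recursion tree, of horizontal width $\ell_{i',j'}$ for a node of type $(i',j')$. The root gets a horizontal segment starting at the origin.

Consider an inner node; to simplify notation, call its type $(i,j)$. Let $p_1p_4$ be its segment, and put $\ell:=\ell_{i,j}$, $\lambda:=\lambda_{i,j}$ and $\lambda':=\lambda_{i-1,j}$. Draw the line that crosses $p_1p_4$ at horizontal distance $\lambda\ell$ from $p_1$, with slope larger by $\delta=1$. On this line take $p_2$ at horizontal distance $\ell_{i-1,j}$ to the right of $p_1$, and $p_3$ at horizontal distance $\ell_{i,j-1}$ to the left of $p_4$. The children get the segments $p_1p_2$ and $p_3p_4$.

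Let $q:=\sqrt{1-\lambda\lambda'}\ge c$. By Proposition~\ref{prop:barriers}(a),
\[\beta=\frac{\ell_{i-1,j}}{\ell}=\frac{e^{-\theta}\lambda}{1+q}\qquad\text{for some }\theta\ge s^{-4/3}.\]
Thus $\beta\le(1-c)\lambda$, and symmetrically on the right. So the endpoints of the segments satisfy condition (i) of Lemma~\ref{lem:local}, the points $p_2$ and $p_3$ are at horizontal distance at least $c\ell$, and the two triangles in (i) have area at least $c\ell^2$.

If the left child is a leaf, its condition (ii) follows from (i). Otherwise, by (\ref{eq:height}), the height of $p_4$ above its bridge is
\[\left(\frac\lambda\beta-2+\lambda'\beta\right)\ell=\big((1+q)e^\theta+(1-q)e^{-\theta}-2\big)\ell\ge2q\theta\ell .\]
The two points that define this bridge are at horizontal distance at least $c\ell_{i-1,j}\ge cs^2$. So they form with $p_4$ a triangle of area at least $c\ell$. The right child is symmetric.

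All $x$-coordinates are integers. Multiply the $y$-coordinates by a large integer constant $Y$ and round them down. Rounding changes the signed area of a triangle of width at most $\ell$ by at most $\ell$. Hence (i) and (ii) still hold at every node. By Lemma~\ref{lem:local}, keeping one endpoint of each leaf gives an $(i,j)$-set, and all its slopes are at most $Y+1$.

Before scaling, the segment of a child is within vertical distance $\ell$ of the segment of its parent, and the widths decrease geometrically along each branch. So the set has width and height $O(\ell_{i,j})$, where $(i,j)$ is again the root. Finally apply $(x,y)\mapsto((Y+2)x-y,\,x)$. This map has determinant $1$, keeps the left-to-right order, and makes the set increasing.
\end{proof}

\begin{prop}\label{prop:upper}
$S_t$ has a realization in an integer grid of size $O(\alpha^rr^{1/4})$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:assemble} to the sets of Proposition~\ref{prop:block}, with $w_h=O(\ell_{r-h,h}^{1/2})$. Then
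\[W\le C\alpha^{r/2}r^{-3/8}\sum_{h=0}^re^{-(r-2h)^2/(4r)}=O(\alpha^{r/2}r^{1/8}).\]
\end{proof}

\subsection{A Matching Lower Bound}

By the \emph{area} of a set we mean the area of its convex hull. We bound the area of one block, and then the additional cost of putting blocks together.

\begin{prop}\label{prop:area}
Let $X$ be an $(i,j)$-set with $i,j\ge3$, in which every triangle has area at least $1/2$. Then $X$ has area at least $\frac14\min(\psi_{i-1,j},\psi_{i,j-1})$.
\end{prop}
\begin{proof}
For an $(i,j)$-set $X$ with $i,j\ge2$, let $\Psi(X):=\ell^2\delta$. The triangle $p_1p_2p_4$ has area $(\lambda-\beta)\Psi(X)/2$, so $\Psi(X)\ge1$. If $i\ge3$, then (\ref{eq:height}) is positive, which says that
\begin{equation}\label{eq:step}
\Psi(L)<\frac{\beta(\lambda-\beta)}{1-\lambda'\beta}\,\Psi(X).
\end{equation}
By the Cauchy-Schwarz inequality,
\[\frac{1-\lambda'\beta}{\beta(\lambda-\beta)}=\frac1\lambda\left(\frac1\beta+\frac{1-\lambda\lambda'}{\lambda-\beta}\right)\ge\rho(\lambda,\lambda')^2\ge\bar\rho(\lambda,\lambda')^2.\]
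Therefore
\begin{equation}\label{eq:separate}
(1-\sigma(\lambda))\Psi(X)\ge(1+\sigma(\lambda'))\Psi(L).
\end{equation}

We use Proposition~\ref{prop:barriers}(b) to prove, by induction on $i+j$ for $i,j\ge2$, that
\begin{equation}\label{eq:compare}
\begin{aligned}
(1+\sigma(\lambda))\Psi(X)&\ge(1+\sigma(\lambda_{i,j}))\psi_{i,j},\\
(1+\sigma(1-\lambda))\Psi(X)&\ge(1+\sigma(1-\lambda_{i,j}))\psi_{i,j}.
\end{aligned}
\end{equation}
If $\min(i,j)=2$, this holds because $\Psi(X)\ge1\ge2\psi_{i,j}$. Let $i,j\ge3$. By symmetry we may assume that $\lambda\le\lambda_{i,j}$. By (\ref{eq:separate}), the first inequality of (\ref{eq:compare}) for $L$, and Proposition~\ref{prop:barriers}(b),
\[(1-\sigma(\lambda))\Psi(X)\ge(1+\sigma(\lambda_{i-1,j}))\psi_{i-1,j}\ge(1-\sigma(\lambda_{i,j}))\psi_{i,j}.\]
Both inequalities of (\ref{eq:compare}) follow, because the functions
\[\frac{1+\sigma(x)}{1-\sigma(x)}\qquad\text{and}\qquad\frac{1+\sigma(1-x)}{1-\sigma(x)}=\left(\frac1x+\sqrt{\frac2x-1}\right)\frac{1+\sigma(x)}{x}\]
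are decreasing on $(0,1)$.

To finish, one of the two parts of $X$ has at most half its width; by symmetry let $\beta\le\frac12$. Then (\ref{eq:compare}) for $L$ and (\ref{eq:step}) give $\psi_{i-1,j}/2\le\Psi(L)\le(\lambda-\beta)\Psi(X)$. The last quantity is twice the area of $p_1p_2p_4$.
\end{proof}

\begin{lemma}\label{lem:fourth}
If $m$ consecutive blocks in a realization of $S_t$ each have area at least $A>0$, then their union has area at least $cm^4A$.
\end{lemma}
\begin{proof}
For an interval $J$ of the $m$ indices, let $A(J)$ be the area of $\bigcup_{h\in J}B_h$. Choose a nonempty $J$ that minimizes $A(J)/|J|^4$, and let $k:=|J|$. It suffices to find a block in $J$ of area $O(A(J)/k^4)$. We may assume that $k$ exceeds a large constant. Apply an orientation-preserving affine map after which $A(J)=1$ and the union has diameter at most $4$. (Make a triangle of largest area equilateral; the union lies in a copy of it enlarged by a factor of $2$.)

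Choose $z_h\in B_h$ for each $h\in J$. By (E2) these points form a convex polygon, in clockwise order. Its perimeter and the sum of its exterior angles are $O(1)$. By averaging, there is an $h$ in the middle third of $J$ such that the two edges at $z_h$ have length $O(1/k)$, and the exterior angles at $z_{h-1},z_h,z_{h+1}$ are $O(1/k)$. By (E2), $B_h$ lies in the triangle bounded by the lines $z_{h-2}z_{h-1}$, $z_{h-1}z_{h+1}$ and $z_{h+1}z_{h+2}$. Its base $z_{h-1}z_{h+1}$ has length $O(1/k)$ and its base angles are $O(1/k)$. Taking the base along the $x$-axis, with $B_h$ above it, we see that $B_h$ lies in a strip $0\le y\le O(k^{-2})$.

By (E2), the first $\lfloor k/4\rfloor$ blocks of $J$ lie below the $x$-axis. By the choice of $J$, their union has area at least $5^{-4}$. So it contains a point $u$ with $y\le-c$. Likewise, the last $\lfloor k/4\rfloor$ blocks contain a point $u'$ with $y\le-c$. By (E1), every line spanned by $B_h$ meets the segment $uu'$. Since the diameter is at most $4$, such a line makes an angle of at least $c/4$ with the $x$-axis. Hence $B_h$ has diameter $O(k^{-2})$ and area $O(k^{-4})$.
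\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\alpha^r=n^{\log_2\alpha}$, the upper bound is Proposition~\ref{prop:upper}. Now consider any realization with integer coordinates, for large $r$. All its triangles have area at least $1/2$.

Let $u\in B_0$ and $u'\in B_r$, and rotate the plane so that $u-u'$ points upwards. If $p$ precedes $q$ in a block $B_h$ with $0<h<r$, then $\det(q-p,u-u')>0$ by (E1). So $p$ is to the left of $q$, and the rotated block is an $(r-h,h)$-set. By Propositions~\ref{prop:area} and~\ref{prop:barriers}(b), every block with $|r-2h|\le\sqrt r$ has area at least $c\alpha^{2r}r^{-3/2}$. There are at least $\sqrt r-1$ such blocks. By Lemma~\ref{lem:fourth}, the realization has area at least $c\alpha^{2r}r^{1/2}$. So the grid has size $\Omega(\alpha^rr^{1/4})$.
\end{proof}

\section{A Construction with Smaller Coordinates}\label{sec:other}

A \emph{cup} (\emph{cap}) is a left-to-right path whose edges have increasing (decreasing) slopes; a single point counts as both. The relation ``high above'' is more than is needed to bound cups and caps, and in this section we relax it. Like the set $P_r$ of~\cite{dfh}, our set consists of the subset sums of $r$ vectors.

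Let $G$ be a large integer constant. Given integers $1\le\theta_k\le G3^k$ for $k=1,\dots,r+1$, define
\[x_k:=\theta_k+\sum_{i<k}(k+1-i)x_i,\qquad v_k:=(x_k,kx_k),\]
\[Q_k:=\{\epsilon_1v_1+\dots+\epsilon_kv_k:\epsilon_i\in\{0,1\}\}.\]
The $x_k$ are largest when $\theta_k=G3^k$ for all $k$, and then their generating function is $3Gz(1-z)^2/((1-3z)(1-4z+2z^2))$. Hence
\begin{equation}\label{eq:growth}
x_k\le CG(2+\sqrt2)^k,
\end{equation}
with $C$ independent of $G$.

We call the $\epsilon_i$ the \emph{digits} of a point. The \emph{level} of a pair of points is the largest index at which their digits differ. Since $x_k>\sum_{i<k}x_i$, the left-to-right order is the lexicographic order, starting with the last digit. The vector from left to right of a pair of level $k$ is $d=v_k+\sum_{i<k}\eta_iv_i$, with $\eta_i\in\{-1,0,1\}$. Let $\phi_m(x,y):=y-mx$, so that $\phi_m(v_i)=(i-m)x_i$. The definition of $x_k$ gives $\phi_{k+1}(d)<0<\phi_{k-1}(d)$. In other words,
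\begin{equation}\label{eq:levels}
\text{a pair of level $k$ has slope strictly between $k-1$ and $k+1$.}
\end{equation}

\begin{lemma}\label{lem:caps}
Let $q\in Q_k$ have exactly $h$ digits equal to $1$. A cap of $Q_k$ that ends at $q$ has at most $h$ edges. A cup of $Q_k$ that starts at $q$ has at most $k-h$ edges.
\end{lemma}
\begin{proof}
Complementing all digits is a rotation by $\pi$, so it suffices to treat caps. We use induction on $k$. A cap with no edge of level $k$ lies in $Q_{k-1}$ or in $Q_{k-1}+v_k$, and we are done. Otherwise it has exactly one such edge $pp'$. If this is the first edge, then the rest of the cap lies in $Q_{k-1}+v_k$ and has at most $h-1$ edges.

Suppose that $pp'$ is not the first edge. The earlier edges have larger slope than $pp'$, so by (\ref{eq:levels}) they have level $k-1$. A left-to-right path in $Q_{k-1}$ has at most one edge of this level. So there is exactly one earlier edge, its slope is less than $k$, and $p$ has $(\epsilon_k,\epsilon_{k-1})=(0,1)$.

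If $p'$ had $(\epsilon_k,\epsilon_{k-1})=(1,0)$, then $p'-v_k$ and $p$, in this order, would form a pair of level $k-1$. This would give
\[\phi_k(p'-p)=-\phi_k(p-(p'-v_k))>0.\]
The slope of $pp'$ would then exceed $k$, which is impossible in this cap. So $p'$ and all later vertices lie in $Q_{k-2}+v_{k-1}+v_k$. By induction at most $h-2$ edges follow $p'$, and the cap has at most $h$ edges.
\end{proof}

Let $\tau(m)$ be the number of divisors of $m$. We use the classical bound $\tau(m)=O_\varepsilon(m^\varepsilon)$, valid for every $\varepsilon>0$~\cite[Theorem~315]{hw}.

\begin{lemma}\label{lem:general}
If $G$ is a large enough constant, the $\theta_k$ can be chosen so that $Q_r$ is in general position.
\end{lemma}
\begin{proof}
Choose the $\theta_k$ uniformly and independently. The two consecutive pairs in a triple have different levels. If the triple is collinear, then by (\ref{eq:levels}) these levels are $k-1$ and $k$ for some $k$. After a translation the triple lies in $Q_k$, so there are at most $8^k$ choices of digits to consider for each $k$. Fix one.

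Let $d$ be the vector of the pair of level $k-1$. One point of this pair has the same digit $\epsilon_{k-1}$ as the third point. Let $d'$ be the vector of the pair that these two form; it has level $k$ and does not involve $v_{k-1}$. The triple is collinear exactly when
\[\phi_k(d)\,\phi_{k-1}(d')=\phi_{k-1}(d)\,\phi_k(d').\]
Condition on $x_1,\dots,x_{k-2}$. This fixes the right side, an integer $m$ with $|m|\le CG^212^k$ by (\ref{eq:growth}). The two factors on the left are nonzero by (\ref{eq:levels}), and they determine $x_{k-1}$ and $x_k$, respectively. So there is no solution $(x_{k-1},x_k)$ if $m=0$, and otherwise there are at most $2\tau(|m|)\le CG(1.1)^k$ solutions. Each has probability at most $G^{-2}3^{1-2k}$. The probability of a collinear triple is therefore at most $(C/G)\sum_k(8.8/9)^k$, which is less than $1$ for large $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
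Take $Q_r$ in general position and apply $(x,y)\mapsto((r+1)x-y,\,x)$. This map has determinant $1$. By (\ref{eq:levels}) it keeps the left-to-right order and makes the set increasing, so it preserves cups and caps. It sends $v_k$ to $x_k(r+1-k,1)$, so the image lies in $[0,x_{r+1}]^2$.

Let $X_h$ be the image of the points with exactly $h$ digits equal to $1$, and apply Lemma~\ref{lem:assemble} with $w_h=\lceil\sqrt{x_{r+1}}\,\rceil$. We obtain $2^r$ points in a grid of size $O(r^2(2+\sqrt2)^r)$. They are in general position by (E1) and (E2).

The rest is the argument of Erd\H{o}s and Szekeres. Consider a convex polygon with first vertex in $B_g$ and last vertex in $B_k$. If $g=k$, its boundary is a cap and a cup of $B_g$, so it has at most $r$ edges by Lemma~\ref{lem:caps}. Let $g<k$. Edges inside a block have positive slope, and edges between blocks have negative slope. So the upper chain is a cap of $B_g$ followed by at most $k-g$ edges between blocks. The lower chain consists of edges between blocks, of which there is only one by (E2), followed by a cup of $B_k$. By Lemma~\ref{lem:caps}, the number of edges is at most $g+(k-g)+1+(r-k)=t-1$.
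\end{proof}

\section{Convex Polygons in Grids of Almost Linear Size}\label{sec:restricted}

Welzl asked whether, for each $\gamma\ge1$, every set of $n$ points in general position in $\mathbb Z^2\cap[1,n^\gamma]^2$ spans a convex polygon with $n^{\varepsilon(\gamma)}$ vertices, for some $\varepsilon(\gamma)>0$; see~\cite{valtr,bmp}. In~\cite{dfh} the answer was shown to be negative for $\gamma>2$, and conjectured to be negative for all $\gamma\ge1$. Problem~3 of that paper asks whether the polygons can even be kept of size $O_\gamma(\log n)$. Theorem~\ref{thm:C} answers both questions for $\gamma>1$. We again let the slopes grow with the level, but now in a tree of large degree. Collinear triples are removed by the deletion method.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix an integer $b\ge2$ with $\gamma':=1+\log75/\log b<\gamma$, and a large integer $G$ depending on $b$. Let $D$ be the least integer with $b^D\ge2n$, and put
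\[X_k:=G(3b)^{k-1},\qquad Y_k:=G(75b)^{k-1}.\]
Take a complete $b$-ary tree with its leaves at level $0$ and its root at level $D$. To child number $a\in\{0,\dots,b-1\}$ of each node of level $k$, assign an independent uniformly random integer vector in
\[[3aX_k,(3a+1)X_k)\times[3aY_k,(3a+1)Y_k).\]
The point of a leaf is the sum of the vectors on its path to the root. The level of a pair of points is that of their lowest common ancestor.

The vectors assigned at levels less than $k$ contribute less than $X_k$ to the first coordinate and less than $Y_k$ to the second. So if two points descend from children $a<a'$ of a node of level $k$, their difference is $(\mu X_k,\nu Y_k)$, where $\mu$ and $\nu$ lie strictly between $3(a'-a)-2$ and $3(a'-a)+2$. As $Y_k/X_k=25^{k-1}$, their slope lies in $(5^{2k-3},5^{2k-1})$. These intervals are disjoint for different $k$.

Hence the levels of the edges are monotone along every cup or cap. Consecutive edges of level $k$ move through distinct children of a single node, so there are at most $b-1$ of them. Every convex polygon therefore has at most $2(b-1)D=O_\gamma(\log n)$ vertices.

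For the same reason, three collinear points $p,q,q'$, listed from left to right, descend from three distinct children of one node, say of level $k$. Fix three such leaves, and condition on all vectors except those of the children that lead to $p$ and to $q'$. Then $u:=q-p$ and $w:=q'-q$ are independent and uniform in boxes of $X_k\times Y_k$ integer points, and their coordinates are positive and less than $Y_{k+1}$. Collinearity means that $u_1w_2=u_2w_1$. Given $u_1$ and $w_2$, at most $\tau(u_1w_2)\le C_bG2^k$ of the $X_kY_k$ values of $(u_2,w_1)$ satisfy this equation. The expected number of collinear triples is thus at most
\[\sum_{k=1}^Db^{D-k}\,b^{3k}\,\frac{C_bG2^k}{G^2(225b^2)^{k-1}}\le\frac{b^D}{2}\]
for large $G$. Take an outcome with at most this many collinear triples, and delete one point from each. At least $n$ points remain, and we keep $n$ of them. Their coordinates are non-negative and less than $Y_{D+1}\le G(2bn)^{\gamma'}$. For large $n$, a translation by $(1,1)$ puts them in $[1,n^\gamma]^2$.
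\end{proof}

Theorem~\ref{thm:A} is sharp, but we do not know whether Theorem~\ref{thm:B} is, and Theorem~\ref{thm:C} does not cover $\gamma=1$. We leave the following problems open.

\begin{problem}
Determine the infimum of the exponents $\gamma$ such that, for all large $t$, some set of $n=2^{t-2}$ points in general position with no convex $t$-gon lies in an integer grid of size $n^\gamma$. It is between $1$ and $\log_2(2+\sqrt2)$. Is it larger than $1$?
\end{problem}

\begin{problem}
Among sets of $n$ points in general position in an integer grid of size $O(n)$, must the number of vertices of the largest convex polygon grow faster than $\log n$?
\end{problem}

\end{document}
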